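\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{res}{Result}
\renewcommand{\theres}{\Alph{res}}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\B{\mathcal{B}}
\def\En{\mathcal{E}}
\def\C{\mathbf{C}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Av{\mathrm{Av}}
\def\Sym{\mathrm{Sym}}

\title{Exact elastic moduli for nearly isostatic spring networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the random spring networks in $\R^d$, $d\ge2$, that one obtains by adding independent springs to an isostatic subnetwork of a periodic lattice. When this subnetwork is the determinantal one (the counterpart of the uniform spanning forest in rigidity theory), we prove that the elasticity tensor is exactly $(z-2d)/(z_0-2d)$ times that of the lattice, where $z$ and $z_0$ are the mean coordination numbers of the network and of the lattice.

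This gives a disordered model in finite dimension for which the linear vanishing of the shear modulus at the isostatic point is a theorem, and for which the effective medium formula of Feng, Thorpe and Garboczi holds at all densities.

The proof relies on a second result, which concerns every network without localized floppy modes. Adding springs with probability $p$ makes boxes with side of order $p^{-1}\log(1/p)$ rigid and, in the stationary case, makes all elastic moduli positive.
\end{abstract}

\maketitle

\section{Introduction}

Maxwell observed that a network of springs in $\R^d$ needs a mean coordination number $z$ of at least $2d$ in order to be rigid. Networks that have just enough springs are called isostatic, and much of the physical theory of jammed materials and network glasses describes what happens slightly above this point. Two of its predictions are that the shear modulus vanishes linearly in $z-2d$ \cite{OSLN,EZSH}, and that a piece cut out of the material is rigid once its size exceeds a length of order $1/(z-2d)$ \cite{WNW,GEL}.

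For diluted lattices, the linear law goes back to the effective medium theory of Feng, Thorpe and Garboczi \cite{FTG}. If the full lattice has coordination number $z_0$ and elasticity tensor $\C_0$, this theory assigns to the diluted one the tensor
\begin{equation}\label{emt}
\C(z)=\frac{(z-2d)_+}{z_0-2d}\,\C_0 .
\end{equation}
Its derivation replaces the surroundings of each spring by a homogeneous medium, an approximation whose error is not controlled near $z=2d$. There are rigorous results on the existence of large rigid components, on lattices \cite{Ho} and on random graphs \cite{KMT}, but they do not give the size of the moduli. We know of no proof of the linear law above a disordered isostatic network in finite dimension.

The aim of this paper is to give such a proof for one natural ensemble, on a general periodic lattice and in every dimension. In a finite box, the ensemble is the following. One picks a minimal rigid set of springs, with probability proportional to the determinant of its stiffness matrix, and one then adds each of the other springs independently with probability $p$. If the springs were resistors, the first step would produce a uniform spanning tree. In infinite volume, it produces a stationary isostatic network $F$, which is one of the determinantal processes studied by Lyons \cite{L}.

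Informally, our two results (Theorems \ref{sprinkling} and \ref{main}) say the following.
\begin{enumerate}
\item Start from \emph{any} network that has no floppy mode with finite support, and add springs with probability $p$. Then the central part of a box with side $Cp^{-1}\log(2/p)$ is rigid with high probability. This is the predicted length up to a logarithm, and the logarithm cannot be removed in this generality. If the initial network is stationary and ergodic, the new one has a positive definite elasticity tensor.
\item If the initial network is $F$, this tensor is exactly $p\,\C_0$. In other words, \eqref{emt} holds with no error. On the triangular lattice for instance, the bulk and shear moduli are both $(z-4)/2$ times those of the full lattice, for all $z\in[4,6]$.
\end{enumerate}

The proofs combine three ingredients.
\begin{itemize}
\item In a finite box, the mean elastic energy can be computed with the Cauchy--Binet formula. This is a version of the identities for volume sampling in linear regression due to Derezi\'nski, Warmuth and their coauthors \cite{DW,DWH,DLM}. As for spanning forests \cite{BLPS}, $F$ lies between a wired and a free finite-volume network, and we get one inequality from each of them.
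\item These two inequalities involve different boundary conditions. The real difficulty is to show that this does not matter, since a nearly isostatic network has no uniform Korn inequality. This is where the first result is used. It is an elastic counterpart of the theorem of Benjamini and Tassion \cite{BT}, which answered a question of \cite{BHS} on adding edges to everywhere percolating graphs (see \cite{ANST} for related results on spanning forests). We borrow from them the idea of adding the edges in successive shells. They count clusters, whereas we follow the dimension of a space of floppy modes.
\item We then use a block argument in the style of \cite{AP}, together with the classical correctors and oscillating test fields of homogenization theory \cite{JKO}.
\end{itemize}
The paper is organized as follows.
\begin{itemize}
\item Section \ref{s2} defines the elasticity tensor of a stationary network, and the network $F$.
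\item Section \ref{s3} states the two theorems and proves them, up to two estimates.
\item Section \ref{s4} establishes these estimates.
\item The appendix contains the percolation lemma used in Section \ref{s4}.
\end{itemize}

We end with a comment on the scope of the results. They do not settle the corresponding questions for sphere packings, or for independent dilution of the full lattice. In the latter model, simulations indicate that \eqref{emt} is only approximate \cite{JT}. Nor should the linear law hold above every isostatic network: for the square lattice with random diagonals, the predicted shear modulus is of order $p^2$ \cite{MXL}. Only the first of our two results is independent of the isostatic network.

\section{Spring networks and determinantal networks}\label{s2}

\subsection{General background on spring lattices}

Fix $d\ge2$ and write $\Lambda_t=[-t,t]^d$. A \emph{lattice} consists of a non-empty locally finite set $V\subset\R^d$, a set $\B$ of pairs of points of $V$ called bonds, and weights $w_e>0$ for $e\in\B$. All three are invariant under $\Z^d$, and $\B$ has finitely many orbits. A \emph{displacement} is a map $u:V\to\R^d$. The elongation of the bond $e=\{x,y\}$ is
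\[
Bu(e)=w_e\,\langle u(x)-u(y),\,x-y\rangle ,
\]
and $Bu(e)^2$ is the energy of a spring placed on $e$. Any other period lattice reduces to $\Z^d$ by a linear change of the coordinates of $x$ and $u$. We write $x_e$ for the midpoint of $e$, and we say that $e$ is contained in a set if both its endpoints are. The adjoint of $B$ is $B^*t(x)=\sum_{e=\{x,y\}}w_e\,t(e)(x-y)$.

A \emph{rigid motion} is a map $x\mapsto a+Ax$ with $A$ antisymmetric. We always assume that the full lattice is locally rigid, in the following sense.
\begin{itemize}
\item[(R)] There is an integer $R\ge2$, larger than the length of every bond, such that each $u$ with $Bu=0$ on the bonds contained in $\Lambda_R$ agrees with a rigid motion on $V\cap\Lambda_2$.
\end{itemize}
This holds for the edges of any periodic triangulation of $\R^d$, and for the face-centered cubic lattice.

Note that $V\cap\Lambda_1$ contains an affine basis of $\R^d$. Hence, if $Z\subset\Z^d$ is connected and $Bu=0$ on the bonds contained in each cube $x+\Lambda_R$, $x\in Z$, then $u$ agrees with a single rigid motion on $V\cap(Z+\Lambda_2)$. In particular, $B$ is injective on finitely supported displacements.

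A \emph{network} is a set $X\subset\B$. A \emph{localized floppy mode} of $X$ is a non-zero finitely supported $u$ with $Bu=0$ on $X$. A \emph{self-stress} of $X$ is a function $t:\B\to\R$ that vanishes off $X$ and satisfies $B^*t=0$. We call $X$ \emph{isostatic} if it has no localized floppy mode and no non-zero finitely supported self-stress.

Let $V_L=V\cap\Lambda_L$, and let $\B_L$ be the set of bonds with at least one endpoint in $V_L$. For a network $H$ and a function $g:\B\to\R$, the wired and free energies are
\[
\En^w_L(H,g)=\min_{u=0\text{ off }V_L}\ \sum_{e\in H\cap\B_L}(g+Bu)(e)^2,
\qquad
\En^f_L(H,g)=\min_{u}\ \sum_{e\in H\cap\B_L}(g+Bu)(e)^2 .
\]
Both increase with $H$. Let $\Sym$ be the space of symmetric $d\times d$ matrices. For $M\in\Sym$, let $g_M$ be the elongation of the displacement $x\mapsto Mx$. Thus $\En^w_L(H,g_M)$ is the energy stored in the box when the strain $M$ is imposed on its boundary.

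\subsection{The elasticity tensor of a stationary network}

Stationarity and ergodicity refer to the action of $\Z^d$. For a stationary random field $h$ on $\B$, let $\Av(h)$ be the expectation of the sum of $h$ over a set of representatives of the orbits. Statements quoted from the literature are labeled as Results.

\begin{res}[Ergodic theorem, see {\cite[Chapter 6]{Kr}}]\label{erg}
Let $h$ be stationary, ergodic and integrable. Almost surely, $L^{-d}\sum_e\varphi(x_e/L)h(e)\to\Av(h)\int\varphi$ for all Riemann integrable $\varphi$ with compact support. Without ergodicity, these averages still have finite limits almost surely.
\end{res}

The next lemma is the usual construction of the homogenized tensor \cite{JKO}. We include the proof to make clear that it needs no ellipticity.

\begin{lem}\label{tensor}
Let $H$ be a stationary ergodic network. There are a deterministic non-negative symmetric operator $\C_H$ on $\Sym$, and stationary square-integrable self-stresses $\tau_M$ of $H$ that depend linearly on $M\in\Sym$, such that
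\begin{gather}
\langle\C_HM,M\rangle=\inf_\chi\Av\big(\one_H(g_M+B\chi)^2\big),\label{var}\\
\Av(\tau_M\tau_{M'})=\Av(\tau_Mg_{M'})=\langle\C_HM,M'\rangle,\label{tau}
\end{gather}
where the infimum is over bounded stationary displacements $\chi$. Almost surely,
\[
\lim_{L\to\infty}(2L)^{-d}\,\En^w_L(H,g_M)=\langle\C_HM,M\rangle .
\]
\end{lem}

\begin{proof}
We work in the Hilbert space of stationary fields that vanish off $H$, with scalar product $\Av(tt')$. Let $\tau_M$ be the projection of $\one_Hg_M$ onto the orthogonal complement of the fields $\one_HB\chi$, and define $\C_H$ by \eqref{tau}. Then \eqref{var} holds. By stationarity,
\[
0=\Av(\tau_M\,B\chi)=\E\sum_{x\in V\cap[0,1)^d}\langle B^*\tau_M(x),\chi(x)\rangle .
\]
The choice $\chi=B^*\tau_M/(1+|B^*\tau_M|)$ shows that $B^*\tau_M=0$.

If $u=0$ off $V_L$, then $\sum_{\B_L}\tau_MBu=0$. Since $a^2\ge2ab-b^2$, we get
\[
\En^w_L(H,g_M)\ge\sum_{\B_L}\big(2\tau_Mg_M-\tau_M^2\big).
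\]
In the other direction, the choice $u=\chi\one_{V_L}$ gives
\[
\En^w_L(H,g_M)\le\sum_{\B_L}\one_H(g_M+B\chi)^2+O(L^{d-1}).
\]
It remains to apply Result \ref{erg} to both bounds.
\end{proof}

We call $\C_H$ the \emph{elasticity tensor} of $H$, and we put $\C_0=\C_\B$. For the full lattice, stationary fields are periodic, and $\tau_M=g_M+B\chi_M$ for a periodic displacement $\chi_M$ that can be chosen linear in $M$.

\subsection{The determinantal isostatic network}

\begin{res}[{\cite[Sections 5--7]{L}}]\label{det}
Let $S$ be a countable set, $U$ a closed subspace of $\ell^2(S)$, and $\Pi$ the orthogonal projection onto $U$. There is a random set $F^U\subset S$, unique in law, such that $\P(A\subset F^U)=\det(\Pi(e,e'))_{e,e'\in A}$ for all finite $A$. If $S$ is finite, then $|F^U|=\dim U$. If $U\subset U'$, then $F^U$ is stochastically dominated by $F^{U'}$.
\end{res}

When $S$ is finite and $k=\dim U$, this law has a concrete form. Take a matrix whose columns are an orthonormal basis of $U$, and let $b_e\in\R^k$, $e\in S$, be its rows. Then
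\begin{equation}\label{law}
\P(F^U=A)=\det(b_e:e\in A)^2\qquad\text{when }|A|=k .
\end{equation}
In particular, the restriction map from $U$ to $\R^{F^U}$ is almost surely bijective.

Let $U_\infty$ be the closure in $\ell^2(\B)$ of the elongations of finitely supported displacements. The \emph{determinantal isostatic network} is $F=F^{U_\infty}$. We also consider two subspaces of $\R^{\B_L}$, namely
\[
U^w_L=\{Bu:u=0\text{ off }V_L\},\qquad U^f_L=\{Bu|_{\B_L}:u\text{ arbitrary}\},
\]
and the corresponding random sets $F^w_L$ and $F^f_L$. Since $U^w_L\subset U_\infty\subset U^f_L\oplus\ell^2(\B\setminus\B_L)$, Result \ref{det} gives the stochastic dominations
\begin{equation}\label{sandwich}
F^w_L\ \preceq\ F\cap\B_L\ \preceq\ F^f_L .
\end{equation}

\begin{lem}\label{iso}
The network $F$ is stationary, ergodic and almost surely isostatic. Its mean coordination number is $2d$.
\end{lem}

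\begin{proof}
The projection $\Pi$ onto $U_\infty$ commutes with translations, and $\Pi(e,e'+x)\to0$ as $x\to\infty$. So $F$ is stationary and mixing.

A displacement supported in $V_L$ whose elongation vanishes on $F^w_L$ is zero. A function supported in $F^f_L$ that is orthogonal to $U^f_L$ is also zero. By \eqref{sandwich}, $F$ is therefore isostatic. Finally, $|F^w_L|=d|V_L|$ and $|F^f_L|\le d|V_L|+O(L^{d-1})$, so that $F$ has $d$ bonds per vertex.
\end{proof}

\section{Sprinkling and the elastic moduli}\label{s3}

From now on, $\omega$ denotes a random set that contains each bond independently with probability $p$, and that is independent of all other networks under consideration. If $X$ is stationary and ergodic, then so is $X\cup\omega$.

\subsection{Adding springs to an arbitrary network}

For $x\in\Z^d$ and an integer $r\ge1$, we say that the box $x+\Lambda_r$ is \emph{braced} by a network $H$ if every displacement with $Bu=0$ on the bonds of $H$ contained in $x+\Lambda_{2r}$ agrees with a rigid motion on $V\cap(x+\Lambda_r)$.

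\begin{thm}[Rigidity by sprinkling]\label{sprinkling}
Let $p\in(0,1]$.
\begin{enumerate}
\item[(a)] There are constants $c,C>0$, depending only on the lattice, such that for every deterministic network $X$ without localized floppy modes and every $r\ge1$,
\[
\P(\Lambda_r\text{ is not braced by }X\cup\omega)\le Cr^{d-1}e^{-cpr}.
\]
\item[(b)] If $X$ is stationary, ergodic and almost surely without localized floppy modes, then $\C_{X\cup\omega}$ is positive definite.
\end{enumerate}
\end{thm}

Part (b) will be proved in Section \ref{s4}.

\begin{proof}[Proof of {\rm (a)}]
We may assume that $r\ge3R$. Put $s_j=2r-3R-4Rj$, and let $J$ be the largest $j$ with $s_j\ge r$. Then $J\ge r/(4R)-2$. For $0\le j\le J$, let $S_j$ be the set of bonds contained in the shell $\{s_j\le|y|_\infty\le s_j+3R\}$. These shells are disjoint and lie in $\Lambda_{2r}$.

Let $W_j$ be the vector space of displacements on $V\cap\Lambda_{2r}$ whose elongation vanishes on the bonds of $X$ contained in $\Lambda_{2r}$, and on $\omega\cap(S_0\cup\dots\cup S_{j-1})$. Let $\phi_j:W_j\to\R^{S_j}$ be the map $u\mapsto Bu|_{S_j}$, and let $n_j$ be its rank.

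We claim that \emph{every $u\in\ker\phi_j$ agrees with a rigid motion on $V\cap\Lambda_{s_j+R}$}. The set of $x\in\Z^d$ with $s_j+R\le|x|_\infty\le s_j+2R$ is connected, because $d\ge2$. By (R), $u$ therefore agrees with a rigid motion $m$ on the layer $\{s_j+R\le|y|_\infty\le s_j+2R\}$. Let $u'$ be equal to $u-m$ on $\Lambda_{s_j+R}$ and to $0$ elsewhere. No bond jumps over the layer. Hence $Bu'=Bu$ on the bonds with an endpoint in $\Lambda_{s_j+R}$, and $Bu'=0$ on all other bonds. So $Bu'=0$ on $X$, and the assumption on $X$ forces $u'=0$. This proves the claim.

Now let $j<J$, and condition on $\omega\cap(S_0\cup\dots\cup S_{j-1})$. Choose a set $T\subset S_j$ of $n_j$ bonds such that the elements of $\phi_j(W_j)$ are determined by their values on $T$. The elements of $\phi_j(W_{j+1})$ vanish on $\omega\cap T$, so this space has dimension at most $n_j-|\omega\cap T|$. By the claim, $W_{j+1}\cap\ker\phi_j\subset\ker\phi_{j+1}$. It follows that
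\[
n_{j+1}\le\dim\phi_j(W_{j+1})\le n_j-|\omega\cap T| .
\]
Thus $\E[n_{j+1}]\le(1-p)\E[n_j]$. Since $n_0\le|S_0|\le Cr^{d-1}$, we get $\P(n_J\ge1)\le Cr^{d-1}(1-p)^J$. When $n_J=0$, the claim for $j=J$ shows that $\Lambda_r$ is braced.
\end{proof}

The length $p^{-1}\log(1/p)$ given by (a) has the right order. To see this, let $\B$ be the square lattice with one diagonal in each face, and let $X$ be the square lattice itself. Each of the $2r$ rows of faces that meet $\Lambda_r$ has no diagonal in $\Lambda_{2r}$ with probability $(1-p)^{4r}$, independently of the others. Such a row can be sheared at no cost. So if $r\sim ap^{-1}\log(1/p)$ with $0<a<1/4$, the probability that $\Lambda_r$ is braced tends to $0$ with $p$.

\subsection{Adding springs to the determinantal network}

We can now state our main result.

\begin{thm}[Exact moduli]\label{main}
For every lattice that satisfies {\rm (R)} and every $p\in[0,1]$, we have $\C_{F\cup\omega}=p\,\C_0$.
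\end{thm}

The tensor $\C_0$ is positive definite, by Theorem \ref{sprinkling} with $X=\B$. Since $\C_F=0$, this implies that $z_0>2d$. The network $F\cup\omega$ has mean coordination number $z=2d+p(z_0-2d)$, so that the theorem is precisely \eqref{emt} for $z\ge2d$. Values $z<2d$ are obtained by deleting bonds of $F$ independently, and the tensor is then zero by monotonicity. So \eqref{emt} holds over the whole range $[0,z_0]$.

The factor $p$ comes from the following finite identity, which is of the type found in \cite{DW,DWH,DLM}.

\begin{lem}\label{finite}
Let $S$ be finite, let $U$ be a subspace of $\R^S$, and let $H=F^U\cup\omega$ with $\omega\subset S$ and $p\in(0,1]$. For every $g\in\R^S$,
\[
\E\Big[\min_{s\in U}\sum_{e\in H}(g+s)(e)^2\Big]=p\,\min_{s\in U}\sum_{e\in S}(g+s)(e)^2 .
\]
\end{lem}

\begin{proof}
We use the notation of \eqref{law}, and we put $b_e^+=(b_e,g(e))\in\R^{k+1}$. For $A\subset S$, define
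\[
\Delta(A)=\det\sum_{e\in A}b_eb_e^{\sf T},\qquad
\Delta^+(A)=\det\sum_{e\in A}b_e^+(b_e^+)^{\sf T},\qquad
\mu(A)=\min_{s\in U}\sum_{e\in A}(g+s)(e)^2 .
\]
The first two quantities are Gram determinants, so that $\Delta^+(A)=\Delta(A)\mu(A)$. This also holds when $\Delta(A)=0$, as both sides then vanish. Moreover, $\Delta(S)=1$.

By the Cauchy--Binet formula, $\Delta(A)=\P(F^U\subset A)$. Therefore
\[
\P(H=A)=\Delta(A)\,p^{|A|-k}(1-p)^{|S|-|A|}=p^{-k}\Delta(A)\,\P(\omega=A).
\]
The same formula writes $\Delta^+(A)$ as a sum over the subsets of $A$ with $k+1$ elements, which shows that $\E[\Delta^+(\omega)]=p^{k+1}\Delta^+(S)$. Hence $\E[\mu(H)]=p^{-k}\E[\Delta^+(\omega)]=p\,\mu(S)$.
\end{proof}

Together with the first half of \eqref{sandwich}, this lemma bounds the wired energy from below. With the second half, it bounds only the free energy from above. We therefore need to know that the free energy is governed by the same tensor.

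With free boundary, a uniform strain relaxes completely, so we use a localized one. For a smooth function $N:\R^d\to\Sym$ supported in $\Lambda_1$, put
\[
g^N_L(e)=g_{N(x_e/L)}(e).
\]
The following proposition is proved in Section \ref{s4}.

\begin{prop}\label{free}
Let $X$ and $p$ be as in Theorem \ref{sprinkling}{\rm (b)}, and let $H=X\cup\omega$. Suppose that $\operatorname{div}(\C_HN)=0$. Then, almost surely,
\[
\liminf_{L\to\infty}L^{-d}\,\En^f_{3L}(H,g^N_L)\ge\int\langle\C_HN,N\rangle .
\]
\end{prop}

\subsection{Proof of Theorem \ref{main}}

Suppose first that $p>0$, and let $H=F\cup\omega$. By \eqref{sandwich} and by Lemma \ref{finite} for $U^w_L$,
\[
\E\big[\En^w_L(H,g_M)\big]\ge p\,\En^w_L(\B,g_M).
\]
These energies are at most a constant times $L^d$. Lemma \ref{tensor} and dominated convergence therefore give
\begin{equation}\label{lower}
\C_H\ge p\,\C_0 .
\end{equation}

In the same way, \eqref{sandwich} and Lemma \ref{finite} for $U^f_{3L}$ give
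\[
\E\big[\En^f_{3L}(H,g^N_L)\big]\le p\,\En^f_{3L}(\B,g^N_L).
\]
We bound the right-hand side by using the displacement $u(x)=\chi_{N(x/L)}(x)$. It satisfies $(g^N_L+Bu)(e)=(g_M+B\chi_M)(e)+O(1/L)$, with $M=N(x_e/L)$. So the right-hand side is at most $pL^d\int\langle\C_0N,N\rangle+o(L^d)$. By Lemma \ref{iso}, Proposition \ref{free} applies to $X=F$. With Fatou's lemma, it shows that
\[
\int\langle(\C_H-p\,\C_0)N,N\rangle\le0\qquad\text{whenever }\operatorname{div}(\C_HN)=0 .
\]
In view of \eqref{lower}, the integrand vanishes identically. So $N(0)$ belongs to the kernel of $\C_H-p\,\C_0$.

It remains to check that these matrices $N(0)$ span $\Sym$. By Theorem \ref{sprinkling}(b), $\C_H$ is invertible. We can therefore take $N=\C_H^{-1}\sigma$, for any smooth symmetric divergence-free field $\sigma$ supported in $\Lambda_1$. For $i\ne j$ and a smooth function $\psi$ supported in $\Lambda_1$, one such field is given by
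\[
\sigma_{ii}=\partial_j^2\psi,\qquad\sigma_{jj}=\partial_i^2\psi,\qquad\sigma_{ij}=\sigma_{ji}=-\partial_i\partial_j\psi ,
\]
with all other entries equal to zero. The values at the origin of these fields span $\Sym$. Hence $\C_H=p\,\C_0$.

Finally, monotonicity gives $0\le\C_F\le p\,\C_0$ for all $p>0$, which settles the case $p=0$. \qed

\section{Technical estimates and proofs}\label{s4}

We now prove Theorem \ref{sprinkling}(b) and Proposition \ref{free}. Throughout this section, $X$ is stationary, ergodic and without localized floppy modes, $p>0$, and $H=X\cup\omega$. Constants may depend on the lattice and on $p$. We write $\nabla^s$ for the symmetric part of the gradient.

We fix an exponent $q$ with $2d/(d+2)<q<2$. Korn's inequality in $L^q$ (see for instance \cite{AD}) and the Rellich--Kondrachov theorem then give the following statement.

\begin{res}\label{korn}
For each $\Gamma<\infty$, there is a compact set $\mathcal K\subset L^2(\Lambda_2;\R^d)$ with the following property. For every Lipschitz $v$ with $\|\nabla^sv\|_{L^q(\Lambda_2)}\le\Gamma$, there is a rigid motion $m$ such that $v-m\in\mathcal K$.
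\end{res}

\subsection{Good blocks and holes}

Let $r>R$ be a large integer. To each \emph{site} $i\in\Z^d$, we attach the cubes $Q_i=ri+\Lambda_{2r}$ and $Q_i^+=ri+\Lambda_{4r}$. We call $i$ \emph{good} if $Q_i$ is braced by $H$, and \emph{bad} otherwise. Two sites are \emph{adjacent} if their $\ell^\infty$ distance is $1$. For a set $K$ of sites, $\partial K$ is the set of sites outside $K$ that are adjacent to a site of $K$.

Given $X$, the states of sites at mutual $\ell^\infty$ distances at least $9$ are independent. By Theorem \ref{sprinkling}(a), the conditional probability that a site is bad tends to $0$ as $r\to\infty$, uniformly in $X$. A Peierls argument, given in the appendix, then yields the next lemma.

\begin{lem}\label{holes}
If $r$ is large enough, there is almost surely a stationary family of finite sets of sites, called holes, with the following properties.
\begin{enumerate}
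\item[(i)] Every bad site lies in a hole. Distinct holes are disjoint and not adjacent.
\item[(ii)] For each hole $K$, the set $\partial K$ is connected.
\item[(iii)] Put $D_K=1+\operatorname{diam}K$. Let $D(i)$ be the largest $D_K$ among the holes with $i\in K\cup\partial K$, and let $D(i)=1$ if there is no such hole. Then $\P(D(i)\ge n)\le Ce^{-cn}$.
\end{enumerate}
\end{lem}

We fix such an $r$. By (i), each $\partial K$ consists of good sites that lie in no hole. We choose one site $j(K)$ in each $\partial K$. By (iii), the Borel--Cantelli lemma and Result \ref{erg}, almost surely
\begin{equation}\label{sizes}
\max_{ri\in\Lambda_{3L}}D(i)\le(\log L)^2\ \text{ for large }L,
\qquad
\sum_{ri\in\Lambda_{3L}}D(i)^a=O(L^d)\ \text{ for every }a>0 .
\end{equation}

For $x\in\R^d$, let $\iota(x)$ be the site obtained by rounding the coordinates of $x/r$ to the nearest integers, with a fixed rule for ties. The two endpoints of a bond are sent to equal or adjacent sites. Let $V^g$ be the set of $x\in V$ such that $\iota(x)$ lies in no hole.

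\subsection{A Korn inequality outside the holes}

We cannot control a displacement inside the holes. We will therefore replace it by an interpolation of the rigid motions that approximate it on the good blocks.

Let $u$ be a displacement, and let $E_i$ be the sum of $Bu(e)^2$ over the bonds of $H$ contained in $Q_i^+$. If $i$ lies in no hole, let $m_i$ be the rigid motion closest to $u$ in $\ell^2(V\cap Q_i)$. Since $i$ is good, the quadratic form $E_i$ can vanish only if $u=m_i$ on $V\cap Q_i$. Up to translation, there are finitely many configurations in $Q_i^+$, so that
\begin{equation}\label{block}
\sum_{x\in V\cap Q_i}|u(x)-m_i(x)|^2\le CE_i .
\end{equation}
If $i$ lies in a hole $K$, put $m_i=m_{j(K)}$.

Let $(\theta_i)$ be the partition of unity formed by the multilinear hat functions of the grid $r\Z^d$, with $\theta_i$ supported in $ri+\Lambda_r$. We define
\[
v=\sum_i\theta_i\,m_i .
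\]
This function is continuous on $\R^d$, and it is a polynomial of degree at most $d+1$ on each cell of the grid.

\begin{lem}\label{interp}
Almost surely, there is $\Gamma<\infty$ such that the following holds for all large $L$ and all $u$. If $E=\sum_{e\in H\cap\B_{3L}}Bu(e)^2$, then
\begin{gather}
\Big(L^{-d}\int_{\Lambda_{2L}}|\nabla^sv|^q\Big)^{1/q}\le\Gamma\,(L^{-d}E)^{1/2},\label{lq}\\
\sum_{x\in V^g\cap\Lambda_{2L}}|u(x)-v(x)|^2+\sum_{e\subset\Lambda_{2L}}Bv(e)^2\le(\log L)^{\Gamma}E .\label{ltwo}
\end{gather}
\end{lem}

\begin{proof}
Let $\delta_i$ be the maximum of $\sup_{Q_i}|m_i-m_j|$ over the sites $j$ adjacent to $i$. We estimate each of these differences.

Suppose first that neither $i$ nor $j$ lies in a hole. The set $V\cap Q_i\cap Q_j$ contains an affine basis, and $m_i-m_j$ is affine. So \eqref{block} gives
\begin{equation}\label{step}
\sup_{Q_i}|m_i-m_j|^2\le C(E_i+E_j).
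\end{equation}
If both sites lie in holes, then they lie in the same one, and $m_i=m_j$.

In the remaining case, one site lies in a hole $K$ and the other in $\partial K$. Then $m_i=m_k$ and $m_j=m_{k'}$ for some $k,k'\in\partial K$. We join $k$ to $k'$ by a simple path in $\partial K$, which has at most $CD_K^d$ steps, and we apply \eqref{step} at each step. Carrying the bound on an affine function over to $Q_i$ costs a factor $CD_K$. By the Cauchy--Schwarz inequality,
\[
\sup_{Q_i}|m_i-m_j|^2\le CD_K^{d+2}\sum_{l\in\partial K}E_l .
\]

The set $K\cup\partial K$ has at most $CD_K^d$ sites, and $D(i)\ge D_K$ at each of them. Each site belongs to $\partial K$ for at most $3^d$ holes. Let $I=\{i:ri\in\Lambda_{2L+r}\}$. By \eqref{sizes}, when $L$ is large, all the cubes $Q_l^+$ used to bound $\delta_i$ for $i\in I$ lie in $\Lambda_{3L}$. These cubes have bounded overlap. Hence
\begin{equation}\label{weighted}
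\sum_{i\in I}\delta_i^2\,D(i)^{-2d-2}\le CE .
\end{equation}

On a cell with corner $ri$, we have $v-m_i=\sum_j\theta_j(m_j-m_i)$, so that $|\nabla^sv|\le C\delta_i$. H\"older's inequality and \eqref{weighted} give
\[
\int_{\Lambda_{2L}}|\nabla^sv|^q\le C\sum_{i\in I}\delta_i^q
\le CE^{q/2}\Big(\sum_{i\in I}D(i)^{(2d+2)q/(2-q)}\Big)^{1-q/2}.
\]
Together with \eqref{sizes}, this proves \eqref{lq}.

Next, $|v(x)-m_{\iota(x)}(x)|\le\delta_{\iota(x)}$ for every $x$. For $x\in V^g$, this and \eqref{block} give $|u(x)-v(x)|^2\le C(E_{\iota(x)}+\delta_{\iota(x)}^2)$. For a bond $e=\{x,y\}$, we get
\[
|Bv(e)|=|B(v-m_{\iota(x)})(e)|\le C(\delta_{\iota(x)}+\delta_{\iota(y)}).
\]
So \eqref{ltwo} follows from \eqref{weighted} and the first part of \eqref{sizes}, after increasing $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{sprinkling}(b)}

Let $M\in\Sym$, and let $\chi$ be a bounded stationary displacement. Put $\alpha=\Av(\one_H(g_M+B\chi)^2)$. We apply the previous construction to $u(x)=Mx+\chi(x)$. By Result \ref{erg}, $L^{-d}E\to6^d\alpha$ almost surely.

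The numbers $E_i$ are now uniformly bounded. By \eqref{block}, the affine function $m_i(x)-Mx$ is bounded on $Q_i$, uniformly over the sites $i$ that lie in no hole. It follows from \eqref{sizes} that $|v(x)-Mx|=O((\log L)^2)$ on $\Lambda_{2L}$. By the divergence theorem, the average of $\nabla^sv$ over $\Lambda_{2L}$ therefore converges to $M$. Now \eqref{lq} gives
\[
|M|^2\le C\,\Gamma^2\alpha .
\]
The almost surely finite random variable $\Gamma$ does not depend on $\chi$. Letting $\chi$ run through a minimizing sequence in \eqref{var}, we conclude that $\langle\C_HM,M\rangle>0$ when $M\ne0$. \qed

\subsection{Proof of Proposition \ref{free}}

We argue on an event of full probability on which \eqref{sizes} and Lemma \ref{interp} hold, and on which Result \ref{erg} holds for the fields $\tau_M\tau_{M'}$ and $\tau_Mg_{M'}$. Implicit constants may depend on the realization and on $N$.

Write $g=g^N_L$, and let $u$ be a minimizer for $\En^f_{3L}(H,g)$. Comparison with the zero displacement shows that $E=O(L^d)$. Let $v$ be the interpolation of $u$. Scalar products and norms of functions on $\B$ or $V$ are those of $\ell^2$.

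\medskip\noindent\emph{The test stress.}
The natural test stress is $t(e)=\tau_{N(x_e/L)}(e)$. It is not exactly in equilibrium, which is a problem inside the holes. We therefore freeze the argument of $N$ there.

If a bond $e$ has an endpoint $x$ such that $\iota(x)$ lies in a hole $K$, put $y_e=rj(K)$. This hole is unique, because distinct holes are not adjacent. For all other bonds, put $y_e=x_e$. We define
\[
\tilde t(e)=\tau_{N(y_e/L)}(e).
\]
Both $t$ and $\tilde t$ vanish off $H$. By \eqref{sizes}, for large $L$, both are supported on bonds contained in $\Lambda_{3L/2}$, and $|y_e-x_e|\le C(\log L)^2$ on $\B_{2L}$.

Recall that $B^*\tau_M=0$ for all $M$. If $x\notin V^g$, then all the bonds at $x$ have the same $y_e$, so that
\begin{equation}\label{equil}
B^*\tilde t(x)=0\qquad\text{for }x\notin V^g .
\end{equation}
At a general vertex $x$, we can subtract $B^*\tau_{N(x/L)}(x)=0$ and use that $N$ is Lipschitz. Since $\sum_{\B_{2L}}\tau_M^2=O(L^d)$ for each $M$, we obtain
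\begin{equation}\label{small}
\|B^*t\|=O(L^{d/2-1}),\qquad\|B^*\tilde t\|+\|\tilde t-t\|=O\big(L^{d/2-1}(\log L)^2\big).
\end{equation}

As $\tilde t$ is supported on $H\cap\B_{3L}$, we have
\[
\En^f_{3L}(H,g)\ge2\langle\tilde t,g\rangle-\|\tilde t\|^2+2\langle\tilde t,Bu\rangle .
\]
By \eqref{tau}, Result \ref{erg} and \eqref{small}, both $\langle\tilde t,g\rangle$ and $\|\tilde t\|^2$ are equal to $L^d\int\langle\C_HN,N\rangle+o(L^d)$. So it is enough to prove that $\langle\tilde t,Bu\rangle=o(L^d)$.

\medskip\noindent\emph{Replacing $u$ by $v$.}
We write
\[
\langle\tilde t,Bu\rangle=\langle B^*\tilde t,u-v\rangle+\langle\tilde t-t,Bv\rangle+\langle t,Bv\rangle .
\]
By \eqref{equil}, the first term involves only vertices of $V^g$. So \eqref{ltwo} and \eqref{small} show that the first two terms are $O(L^{d-1}(\log L)^{2+\Gamma})$.

\medskip\noindent\emph{The last term.}
For a smooth map $\psi:\R^d\to\R^d$, put $\psi_L(x)=L\psi(x/L)$. Then $B\psi_L(e)=g_{\nabla^s\psi(x_e/L)}(e)+O(1/L)$ on $\B_{2L}$. By \eqref{tau} and Result \ref{erg},
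\begin{equation}\label{smooth}
L^{-d}\langle t,B\psi_L\rangle\longrightarrow\int\langle\C_HN,\nabla^s\psi\rangle=0,
\end{equation}
where the last equality holds because $\C_HN$ is divergence-free and has compact support.

We can subtract a rigid motion from $v$ without changing $Bv$. By \eqref{lq} and Result \ref{korn}, we may thus assume that the function $y\mapsto v(Ly)/L$ lies in a compact subset of $L^2(\Lambda_2;\R^d)$ that does not depend on $L$. Fix $\eps>0$. There is then a finite family of smooth maps such that, for each large $L$, one of its members $\psi$ satisfies
\[
\int_{\Lambda_{2L}}|v-\psi_L|^2\le\eps^2L^{d+2}.
\]
On each cell of the grid, $v$ is a polynomial of bounded degree, and $\psi_L$ is within $O(1)$ of a constant. All norms on polynomials of bounded degree are equivalent, so that
\[
\sum_{x\in V\cap\Lambda_{3L/2}}|v(x)-\psi_L(x)|^2\le C\eps^2L^{d+2}+O(L^d).
\]
With the first bound of \eqref{small}, this gives
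\[
|\langle t,B(v-\psi_L)\rangle|=|\langle B^*t,v-\psi_L\rangle|\le C'\eps L^d+o(L^d),
\]
where $C'$ does not depend on $\eps$. The convergence \eqref{smooth} is uniform over the finite family. Hence $\limsup_LL^{-d}|\langle t,Bv\rangle|\le C'\eps$. Since $\eps$ is arbitrary, the proof is complete. \qed

\appendix

\section{The geometry of the holes}

This appendix proves Lemma \ref{holes}. A \emph{cluster} is a maximal set of bad sites that is connected for the adjacency relation of Section \ref{s4}. A \emph{lattice path} is a path whose steps have Euclidean length one. For a finite set $A$ of sites, its \emph{filling} $\widehat A$ is the set of sites that cannot be joined to infinity by a lattice path that avoids $A$.

\begin{res}[{\cite[Lemma 2.23]{Ke}, see also \cite{T}}]\label{boundary}
If $A\subset\Z^d$ is finite and connected for the adjacency relation, then any two sites of $\partial A\setminus\widehat A$ are joined by a lattice path in $\partial A\setminus\widehat A$.
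\end{res}

Let $\eta$ be an upper bound for the conditional probability, given $X$, that a site is bad. Any set of $n$ sites contains at least $n/9^d$ sites that are congruent modulo $9$, and their states are conditionally independent. The number of connected sets of $n$ sites that contain a given site is at most $C_d^n$. So the probability that some connected set of $n$ bad sites comes within distance $n$ of a given site $i$ is at most
\[
(2n+1)^d\,C_d^n\,\eta^{n/9^d}.
\]
We choose $r$ so large that this decays exponentially in $n$. Then all clusters are almost surely finite.

The filling of a cluster $A$ lies in the smallest rectangular box that contains $A$. So if $|A|=n$ and $i\in\widehat A\cup\partial\widehat A$, then $\operatorname{diam}\widehat A\le n-1$, and $A$ comes within distance $n$ of $i$. By the Borel--Cantelli lemma, each site lies in finitely many fillings. We define the holes to be the fillings of clusters that are maximal for inclusion. They cover the bad sites, and (iii) follows from the previous estimate.

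Next, we check that $\partial\widehat A=\partial A\setminus\widehat A$. Let $i\notin\widehat A$ be adjacent to $j\in\widehat A$. A shortest lattice path from $i$ to $j$ must meet $A$, and all its sites other than $i$ are adjacent to $i$. So $i\in\partial A$. The reverse inclusion is clear, and (ii) follows from Result \ref{boundary}.

Finally, let $A$ and $A'$ be distinct clusters. The set $A'\cup\partial A'$ is connected by lattice paths and avoids $A$. It is therefore either contained in $\widehat A$, in which case $\widehat{A'}\subset\widehat A$, or disjoint from $\widehat A$. The same alternative holds with $A$ and $A'$ exchanged.

If $\widehat A$ and $\widehat{A'}$ are distinct holes, we are in the second case both times. The set $\widehat A\cup\partial\widehat A$ then avoids $A'$. It is connected by lattice paths, and it contains $A$, which lies outside $\widehat{A'}$. It is thus disjoint from $\widehat{A'}$, which proves (i). \qed

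\end{document}
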